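\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Short geodesics of length minimizing hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine how short a closed geodesic can be in the designer metric of a filling curve, i.e., in the hyperbolic metric that minimizes the length of the curve. If the curve has $n$ self-intersections, we prove that the systole of this metric is at least $4\kappa/(n+C)$. Here $\kappa=1.1996\ldots$ solves $\kappa\tanh\kappa=1$, and $C$ depends on neither the curve nor the surface. The order $1/n$ was predicted by Basmajian, Mondal and Parlier, who observed a bound of order $1/n^2$. On every surface with a nontrivial Teichm\"uller space, our bound is attained up to $O(1/n^2)$. We also bound all the short geodesics simultaneously, and show that the rescaled reciprocal lengths of a pants decomposition fill out a simplex as $n\to\infty$. The simultaneous bound extends to filling geodesic currents and to lines of minima.
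\end{abstract}


\section{Introduction}

Let $S$ be an oriented surface of finite type with Euler characteristic $\chi<0$, and let $\T(S)$ be the Teichm\"uller space of complete hyperbolic metrics of finite area on $S$. We exclude the sphere with three punctures, for which $\T(S)$ is a point. A closed curve $\gamma$ on $S$ defines a geodesic length function $\ell_\gamma$ on $\T(S)$.

When $\gamma$ fills $S$, the function $\ell_\gamma$ is proper \cite{ke1} and strictly convex along Weil-Petersson geodesics \cite{wo2}. Hence it has a unique minimum point $X_\gamma$, called the {\em designer metric} of $\gamma$. In this way a topological object, the curve, singles out a hyperbolic surface. The minimal values $\ell_\gamma(X_\gamma)$ belong to the inf spectrum, which was introduced by Basmajian and Mondal and is studied in \cite{bmp}.

A basic problem is to locate $X_\gamma$ in the moduli space in terms of the topology of $\gamma$. The simplest measure of the complexity of $\gamma$ is its self-intersection number $n$. The simplest measure of how far $X_\gamma$ lies towards infinity is its systole $\sys(X_\gamma)$, the length of its shortest closed geodesic. One would like to know how small the systole can be for a given $n$.

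Aougab, Gaster, Patel and Sapir \cite{agps} constructed a metric in which $\gamma$ has length $O(\sqrt n)$ and the injectivity radius is at least $1/(2\sqrt n)$. This metric need not be the minimizer. Aougab and Souto \cite{as} obtained the explicit bound $\ell_\gamma(X_\gamma)\leq 4\sqrt{2|\chi|n}$. Together with the collar theorem, it gives a lower bound on $\sys(X_\gamma)$ which is exponentially small in $\sqrt n$.

Recently, Basmajian, Mondal and Parlier \cite[\S 3]{bmp} observed a lower bound of order $1/n^2$, and predicted that a lower bound of order $1/n$ holds. To estimate the growth of the inf spectrum without this prediction, they replaced $X_\gamma$ by a thickened metric of systole at least $1/(5n)$. The price is that the length of $\gamma$ may grow by a factor depending on $S$.

In this paper, we prove their prediction and find the best constant. Let
$$\kappa=1.19967\ldots$$
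be the positive solution of $\kappa\tanh\kappa=1$. Theorem \ref{lower} below states that
$$\sys(X_\gamma)\geq \frac{4\kappa}{n+10^6}$$
for every $S$ and every filling curve $\gamma$ with $n$ self-intersections. In particular, no thickening is needed when $n$ is large. Theorem \ref{sharp} shows that on each $S$, the smallest systole of the designer metric of a filling curve with at most $n$ self-intersections is
$$\frac{4\kappa}{n}+O\Big(\frac{1}{n^2}\Big).$$

The self-intersections that make a geodesic short lie in its collar, and so different short geodesics have to share the $n$ self-intersections. This is made precise in Theorem \ref{sum}. It implies that, for the curves $\alpha_1,\dots,\alpha_d$ of a pants decomposition,
$$\sum_{i=1}^d\frac{4\kappa}{\ell_{\alpha_i}(X_\gamma)}\leq n+O(n^{1/3}).$$
To first order this is the only restriction on these $d$ lengths (Theorem \ref{simplex}). In Proposition \ref{currents}, we extend Theorem \ref{sum} to geodesic currents on closed surfaces.

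The method is to deform $X_\gamma$ in two ways attached to a short geodesic $\alpha$. We twist along $\alpha$, and we lengthen $\alpha$ by following the Weil-Petersson gradient of $\ell_\alpha$. Neither deformation changes $\ell_\gamma$ to first order. By formulas of Wolpert \cite{wo1} and Riera \cite{ri}, this gives two exact equations for the amounts by which $\gamma$ winds around $\alpha$. The equations force $\gamma$ to wind, and the winding forces it to cross itself. A sharp inequality for real numbers (Lemma \ref{inequality}) then identifies the cheapest solution of the equations. It consists of two arcs that pass through the collar and spiral in opposite directions.

Studying the short geodesics of a length minimizer through the vanishing of the length and twist derivatives is not a new idea. Choi, Rafi and Series \cite{crs} did this for Kerckhoff's lines of minima \cite{ke2}, with estimates up to multiplicative constants. See Remark \ref{earlier} for a comparison with this and other work.

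We have not tried to optimize the number $10^6$. It would be interesting to know its best value, and to know whether the dependence on $\chi$ can be removed from Theorem \ref{sum}.


\section{Definition of designer metrics and examples}

By a {\em curve} we mean the free homotopy class of an unoriented primitive closed curve on $S$ which is not homotopic to a point or to a puncture. Once a metric $X\in\T(S)$ is given, we identify a curve with its closed geodesic. The geometric intersection number of two curves is denoted by $i(\gamma,\beta)$, and the minimal number of double points of $\gamma$ by $i(\gamma,\gamma)$.

A {\em crossing} of a closed geodesic is an unordered pair of distinct points of its parameter circle with the same image. In every hyperbolic metric, $\gamma$ has exactly $i(\gamma,\gamma)$ crossings \cite{fhs}. The curve $\gamma$ is {\em filling} if $i(\gamma,\beta)>0$ for every simple curve $\beta$. Its {\em designer metric} $X_\gamma$ is then the minimum point of $\ell_\gamma$.

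\begin{prop}\label{length}
If $\gamma$ is filling and $n=i(\gamma,\gamma)$, then
$$\ell_\gamma(X_\gamma)\leq 4\sqrt{2|\chi|n}\leq 6n.$$
\end{prop}
\begin{proof}
The first inequality is \cite[Theorem 1.2]{as}. A representative of $\gamma$ with $n$ double points is a graph with $n$ vertices and $2n$ edges. It cuts $S$ into disks and once-punctured disks. Hence $\chi\geq -n$, which gives the second inequality.
\end{proof}

We will use the collar theorem in the following form \cite[Chapter 4]{bu}. A simple closed geodesic of length $\eps$ has an embedded open collar of half-width $w$, where
$$\sinh w\,\sinh(\eps/2)=1,\qquad\text{i.e.,}\qquad \tanh w=1/\cosh(\eps/2).$$
Disjoint simple closed geodesics have disjoint collars. The primitive closed geodesics of length at most $2\arsinh 1$ are simple and pairwise disjoint.

Let $X=\Gamma\backslash\H^2$, and let $\alpha$ be a simple closed geodesic of length $\eps$ on $X$. Fix a lift $\tilde\alpha$ and a generator $A$ of its stabilizer in $\Gamma$. We use Fermi coordinates $(t,\rho)$, where $t$ is arc length along $\tilde\alpha$ and $\rho$ is the signed distance from it. Thus $A$ acts by $t\mapsto t+\eps$, and the collar of $\alpha$ is identified with the part $|\rho|<w$ of the annulus $\langle A\rangle\backslash\H^2$.

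For a curve $\gamma\neq\alpha$, a {\em strand} of $\gamma$ is an $\langle A\rangle$-orbit of lifts of $\gamma$ to $\H^2$. We regard it as a complete geodesic in the annulus. No lift of $\gamma$ shares an endpoint with $\tilde\alpha$. In the hyperboloid model, $(t,\rho)$ is the point $(\cosh\rho\cosh t,\cosh\rho\sinh t,\sinh\rho)$, and geodesics are plane sections. It follows that there are two kinds of strands.

\begin{enumerate}
\item A {\em through strand} meets $\alpha$. It has an equation
\begin{equation}\label{through}
\sinh(t-t_0)=\sinh x\,\tanh\rho,\qquad x\in\R.
\end{equation}
It runs from $t=t_0-x$ at $\rho=-\infty$ to $t=t_0+x$ at $\rho=+\infty$. The angle $\theta$ that it makes with $\alpha$ satisfies $\cos\theta=\tanh x$. There are $i(\gamma,\alpha)$ through strands.

\item A {\em returning strand} stays on one side of $\alpha$. It has an equation
\begin{equation}\label{returning}
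\cosh(t-t_0)=\cosh y\,\tanh|\rho|,\qquad y>0.
\end{equation}
Its two ends are at $t=t_0\pm y$. Its distance $r$ from $\alpha$ satisfies $\cosh r=\coth y$, or equivalently $\sinh r=1/\sinh y$.
\end{enumerate}
We call $x$ or $y$ the {\em parameter} of the strand.

\begin{lem}\label{twist}
Suppose that two distinct through strands, of the same curve or of different curves, have parameters $x,x'$ and meet $N$ times in the annulus. Then $N$ does not depend on $X$, and
$$\Big|N-\frac{2|x-x'|}{\eps}\Big|\leq 1.$$
\end{lem}
\begin{proof}
Two lines in $\H^2$ cross if and only if their endpoints are linked, and this condition does not depend on $X$. The lines (\ref{through}) with data $(t_0,x)$ and $(t_0'+j\eps,x')$ are linked exactly when $|t_0-t_0'-j\eps|<|x-x'|$. So $N$ is the number of integers in an open interval of length $2|x-x'|/\eps$.
\end{proof}

The following curves will turn out to be extremal.

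\begin{exam}\label{family}
Let $\alpha_1,\dots,\alpha_d$ be a pants decomposition of $S$, and choose disjoint annular neighborhoods of these curves. In each complementary pair of pants, draw disjoint simple arcs as follows.
\begin{enumerate}
\item If it has three boundary circles, join each pair of them by one arc.
\item If it has two boundary circles and a puncture, join the circles by two arcs.
\item If it has one boundary circle and two punctures, draw one arc separating the punctures.
\end{enumerate}
Every boundary circle now carries two endpoints. In each annulus, join the endpoints on one side to those on the other side by two segments. This gives a union of closed curves.

If the two segments in some annulus belong to different closed curves, exchange their endpoints on one side. This merges the two closed curves. After finitely many exchanges, the two segments in every annulus belong to the same closed curve. The arcs in a pair of pants connect all its boundary circles and $S$ is connected, so only one closed curve is left.

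Given positive integers $\mathbf k=(k_1,\dots,k_d)$, apply the $k_i$-th power of the Dehn twist about $\alpha_i$ to the first segment in the $i$-th annulus, and leave the second segment unchanged. Denote the resulting closed curve by $\gamma_{\mathbf k}$.
\end{exam}

\begin{prop}\label{family-properties}
There are integers $k_0>C_1>0$, independent of $\mathbf k$, such that the following holds whenever all $k_i\geq k_0$. The closed curve $\gamma_{\mathbf k}$ is primitive and filling, and
$$i(\gamma_{\mathbf k},\gamma_{\mathbf k})\leq k_1+\cdots+k_d+C_1.$$
For each $i$, it has exactly two through strands with respect to $\alpha_i$, and they meet at least $k_i-C_1+1$ times.
\end{prop}
\begin{proof}
All double points of $\gamma_{\mathbf k}$ lie in the annuli. If the segments are drawn straight, there are at most $k_i+O(1)$ of them in the $i$-th annulus. This gives the bound on $i(\gamma_{\mathbf k},\gamma_{\mathbf k})$.

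Fix a hyperbolic metric in which the $\alpha_i$ are geodesic. Their lifts cut $\H^2$ into convex regions, whose dual graph is a tree. The chosen arcs are essential, so a lift of $\gamma_{\mathbf k}$ determines a path without backtracking in this tree. Hence $\gamma_{\mathbf k}$ is represented by a hyperbolic element, whose axis crosses exactly the same lifts of the $\alpha_i$. In particular $i(\gamma_{\mathbf k},\alpha_i)=2$, and the through strands correspond to the two segments in the $i$-th annulus.

Lift such a segment so that it crosses $\tilde\alpha_i$. Let $L_-$ and $L_+$ be the nearest lifts of pants curves that the lifted curve crosses on the sides $\rho<0$ and $\rho>0$. The ends of the through strand lie beyond $L_-$ and $L_+$. Hence their $t$-coordinates lie in the orthogonal projections of $L_-$ and $L_+$ to $\tilde\alpha_i$, which are compact intervals.

Up to the action of $\langle A\rangle$, the pair $(L_-,L_+)$ depends only on the segment and the two adjacent arcs. For the second segment it does not depend on $\mathbf k$. For the first, it has the form $(L_-^0,A^{\pm k_i}L_+^0)$ with fixed lines $L^0_\pm$. Therefore the parameters of the two strands satisfy
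$$2|x_1-x_2|/\ell_{\alpha_i}=k_i+O(1).$$
By Lemma \ref{twist}, the strands meet $k_i+O(1)$ times. This allows us to choose $C_1$. Then choose $k_0>C_1$ so large that $2|x_1-x_2|/\ell_{\alpha_i}>2$ for all $i$.

If $\gamma_{\mathbf k}$ were a proper power, the two segments would give the same strand, contrary to $x_1\neq x_2$. Finally, let $\beta$ be a simple curve. If $\beta$ is one of the $\alpha_i$, then $i(\gamma_{\mathbf k},\beta)=2$. Otherwise $\beta$ has a through strand with respect to some $\alpha_i$. Its parameter $x$ satisfies $2|x-x_j|/\ell_{\alpha_i}>1$ for $j=1$ or $j=2$. By Lemma \ref{twist}, the geodesics $\beta$ and $\gamma_{\mathbf k}$ cross.
\end{proof}


\section{Vanishing of the first variation and crossings in the collar of a short geodesic}

In this section, $\gamma$ is a filling curve, and all lengths and parameters are measured on $X=X_\gamma$.

We need two known formulas for the derivative of $\ell_\gamma$. Let $\alpha$ be a simple closed geodesic. By Wolpert's cosine formula \cite{wo1} (see also \cite{ke1}), the derivative of $\ell_\gamma$ along the Fenchel-Nielsen twist about $\alpha$ is the sum of $\cos\theta$ over the intersections of $\alpha$ and $\gamma$. By Riera's formula \cite{ri}, the Weil-Petersson gradients of the length functions of two distinct primitive closed geodesics satisfy
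\begin{equation}\label{riera}
\langle\nabla\ell_\alpha,\nabla\ell_\gamma\rangle=\frac2\pi\sum\Big(u\log\Big|\frac{u+1}{u-1}\Big|-2\Big).
\end{equation}
The sum is over the double cosets of $\Gamma$ by the two cyclic subgroups, i.e., over the strands of $\gamma$. Here $u=|\cos\theta|$ for a through strand, and $u=\cosh r$ for a returning strand.

Put
$$h(y)=y\coth y-1.$$
For $y>0$, we have the elementary bounds
\begin{equation}\label{h}
h(y)>0,\qquad y-1\leq h(y)\leq y,\qquad h(y)\leq y^2/3.
\end{equation}

\begin{prop}\label{equations}
Let $\alpha$ be a simple closed geodesic on $X_\gamma$, and let $m=i(\gamma,\alpha)$. Let $x_1,\dots,x_m$ and $y_1,y_2,\dots$ be the parameters of the through strands and of the returning strands of $\gamma$. Then
\begin{equation}\label{first}
\sum_{i=1}^m\tanh x_i=0,
\end{equation}
\begin{equation}\label{second}
\sum_{i=1}^m x_i\tanh x_i+\sum_j h(y_j)=m.
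\end{equation}
\end{prop}
\begin{proof}
The differential of $\ell_\gamma$ vanishes at $X_\gamma$. Since $\cos\theta=\tanh x$, the cosine formula gives (\ref{first}). In (\ref{riera}), a through strand has $u=|\tanh x|$ and contributes $2x\tanh x-2$. A returning strand has $u=\coth y$ and contributes $2y\coth y-2$. This gives (\ref{second}).
\end{proof}

Equation (\ref{second}) expresses a balance. When $\alpha$ is lengthened, its collar becomes narrower, and this shortens the $m$ through strands. The gain is offset by the strands that wind around $\alpha$, and also by the infinitely many returning strands that stay far from $\alpha$. We first show that the latter matter little.

Let $\A$ be the set of primitive closed geodesics of length at most $1/100$ on $X_\gamma$. For $\alpha\in\A$ of length $\eps$, call a returning strand {\em deep} if $y\geq 8\eps$, and {\em shallow} otherwise. Let $E_\alpha$ be the sum of $h(y)$ over the shallow strands.

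\begin{lem}\label{shallow}
We have
$$\sum_{\alpha\in\A}\frac{E_\alpha}{\ell_\alpha^2}\leq 3000\,\ell_\gamma.$$
\end{lem}
\begin{proof}
For $\alpha\in\A$, define $v_\alpha$ by $\sinh v_\alpha\,\sinh(8\ell_\alpha)=1$. Then $v_\alpha>1$, and $v_\alpha$ is smaller than the half-width of the collar. Hence the open $v_\alpha$-neighborhoods of all the lifts of all $\alpha\in\A$ are pairwise disjoint. For $z\in\H^2$, put
$$F_\alpha(z)=\sum_a \exp\big(-2(\dist(z,a)-v_\alpha)\big),$$
where $a$ runs over the lifts of $\alpha$ with $\dist(z,a)\geq v_\alpha$. This function descends to $X_\gamma$.

We claim that $\sum_{\alpha\in\A}F_\alpha\leq 34$. For each line $a$ in the sum, take the point at distance $v_\alpha-1$ from $a$ on the perpendicular from $z$ to $a$. Let $B_a$ be the open unit disk around this point. It lies in the $v_\alpha$-neighborhood of $a$, so the disks $B_a$ are pairwise disjoint. Moreover, every point of $B_a$ is within $\dist(z,a)-v_\alpha+2$ of $z$. A unit disk has area $2\pi(\cosh 1-1)$, and the integral of $e^{-2\dist(z,\cdot)}$ over $\H^2$ is $2\pi/3$. Therefore
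$$\sum_{\alpha\in\A}F_\alpha(z)\leq\frac{e^4}{3(\cosh 1-1)}<34.$$

Now consider a shallow strand with respect to $\alpha$, with parameter $y$ and at distance $r$ from $\alpha$. Then $r>v_\alpha$, and
$$y\leq\sinh y=\sinh(8\ell_\alpha)\frac{\sinh v_\alpha}{\sinh r}\leq\sinh(8\ell_\alpha)\,e^{-(r-v_\alpha)}.$$
Since $\ell_\alpha\leq 1/100$, it follows from (\ref{h}) that $h(y)\leq 22\,\ell_\alpha^2\,e^{-2(r-v_\alpha)}$.

Along the segment of length $2$ of the strand centered at its nearest point to $\alpha$, we have $r\leq|\rho|\leq r+1$. As $2e^{-2}>1/4$, this gives
$$e^{-2(r-v_\alpha)}\leq 4\int e^{-2(|\rho|-v_\alpha)}\,ds,$$
where the integral is taken with respect to arc length over the part $|\rho|\geq v_\alpha$ of the strand. By unfolding, the sum of these integrals over all strands equals $\int_\gamma F_\alpha\,ds$. Hence
$$E_\alpha\leq 88\,\ell_\alpha^2\int_\gamma F_\alpha\,ds.$$
The lemma follows from the claim, since $88\cdot 34<3000$.
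\end{proof}

Next we count the crossings produced by the other strands. Let $I_\alpha$ be the number of crossings of $\gamma$ in the collar of $\alpha$. Since the collars are disjoint,
\begin{equation}\label{total}
\sum_{\alpha\in\A}I_\alpha\leq i(\gamma,\gamma).
\end{equation}

\begin{lem}\label{crossings}
Let $\alpha\in\A$ have length $\eps$. In the notation of Proposition \ref{equations},
$$\eps I_\alpha\geq\sum_{i,j=1}^m|x_i-x_j|+\frac74(m+1)\sum_{\rm deep}y_j-\frac32\,\eps m^2.$$
\end{lem}
\begin{proof}
The arcs of $\gamma$ in the collar are the parts $|\rho|<w$ of the strands. So it is enough to count the crossings among these parts. We will use repeatedly that an open interval of length $\lambda$ contains at least $\lambda/\eps-1$ multiples of $\eps$.

By (\ref{through}), the $i$-th through strand is a graph $t=t_i(\rho)$. Between $\rho=-w$ and $\rho=w$, the function $t_i$ changes by $2\tilde x_i$, where
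$$\sinh\tilde x_i=\sinh x_i/\cosh(\eps/2).$$
The addition formula for $\sinh$ gives $|x_i-\tilde x_i|\leq\eps/2$. Two through strands cross whenever $t_i(\rho)-t_j(\rho)\in\eps\Z$. By the intermediate value theorem, they cross in the collar at least
$$\frac{2|\tilde x_i-\tilde x_j|}{\eps}-1\geq\frac{2|x_i-x_j|}{\eps}-3$$
times. The sum over $i<j$ accounts for the first and the last term in the lemma.

By (\ref{returning}), a deep strand with parameter $y$ meets the collar in a graph $\rho=\rho(t)$ over the interval $|t-t_0|<\tilde y$, where
$$\cosh\tilde y=\cosh y/\cosh(\eps/2).$$
The addition formula for $\cosh$ gives $\tilde y\geq y-\eps/2$. Since $y\geq 8\eps$,
$$\frac{2\tilde y}{\eps}-1\geq\frac{2y}{\eps}-2\geq\frac{7y}{4\eps}.$$
For $0<b<\tilde y$, the points of this graph over $t_0+b$ and $t_0-b$ have the same coordinate $\rho$. They coincide in the annulus whenever $2b\in\eps\Z$. So the strand crosses itself at least $7y/(4\eps)$ times in the collar.

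The function $\rho(t)$ takes the same value at the two ends of the interval. Hence $t-t_i(\rho(t))$ changes by $2\tilde y$ along it. So the deep strand also crosses each of the $m$ through strands at least $7y/(4\eps)$ times in the collar. All the crossings that we have counted are distinct.
\end{proof}

The constant $\kappa$ enters through the next lemma. Equality holds in it when half of the $x_i$ are equal to $\kappa$ and the others to $-\kappa$.

\begin{lem}\label{inequality}
Let $x_1,\dots,x_m$ be real numbers such that $\sum_i\tanh x_i=0$ and $s=\sum_i x_i\tanh x_i\leq m$. Then
$$\sum_{i,j=1}^m|x_i-x_j|\geq\kappa\, m\, s.$$
\end{lem}
\begin{proof}
Put $\tau=\tanh\kappa=1/\kappa$. Since $\kappa<6/5$, we have $\tau>5/6$. We may assume that $x_1\leq\cdots\leq x_m$. For $1\leq k<m$, let
$$G_k=\sum_{i>k}\tanh x_i=-\sum_{i\leq k}\tanh x_i.$$
Summation by parts gives
$$s=\sum_{k=1}^{m-1}G_k\,(x_{k+1}-x_k),\qquad
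\sum_{i,j=1}^m|x_i-x_j|=\sum_{k=1}^{m-1}2k(m-k)(x_{k+1}-x_k).$$
So it suffices to prove that $mG_k\leq 2k(m-k)\tau$ for each $k$.

Write $G=G_k/m$, $p=k/m=(1-\eta)/2$ and $q=1-p=(1+\eta)/2$. Suppose, to the contrary, that $G>2pq\tau$. The averages of $\tanh x_i$ over $i\leq k$ and over $i>k$ are $-G/p$ and $G/q$. Hence
$$(1+\eta)\tau<G/p<1,\qquad(1-\eta)\tau<G/q<1.$$
In particular $|\eta|<1/5$.

The function $u\artanh u$ is even and convex on $(-1,1)$, and its value at $u=\tanh x$ is $x\tanh x$. Applying Jensen's inequality to the two groups of indices separately, we obtain
\begin{align*}
1\geq\frac sm&\geq G\Big(\artanh\frac Gp+\artanh\frac Gq\Big)\\
&>(1-\eta^2)\,\tau\cdot\frac{\artanh(\tau+\eta\tau)+\artanh(\tau-\eta\tau)}{2}.
\end{align*}
The fourth derivative of $\artanh$ is nonnegative on $[0,1)$. By Taylor's formula at $\tau$, the last fraction is at least
$$\kappa+\frac{\tau^3}{(1-\tau^2)^2}\,\eta^2\geq\kappa+3\eta^2.$$
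Therefore $1>(1-\eta^2)(1+3\tau\eta^2)\geq(1-\eta^2)(1+2\eta^2)$. The last expression is at least $1$ when $|\eta|<1/5$, which is a contradiction.
\end{proof}

\begin{prop}\label{collar}
For $\alpha\in\A$, put $M_\alpha=\max\{i(\gamma,\alpha),2\}$. Then
$$I_\alpha\geq M_\alpha^2\Big(\frac{\kappa}{\ell_\alpha}-\frac32\Big)-\frac{3M_\alpha E_\alpha}{\ell_\alpha}.$$
\end{prop}
\begin{proof}
Let $\eps=\ell_\alpha$ and $m=i(\gamma,\alpha)$. Since $\gamma$ fills, $m\geq 1$. Put $s=\sum_i x_i\tanh x_i$, and let $D$ be the sum of $h(y_j)$ over the deep strands. Equation (\ref{second}) reads
$$s+D+E_\alpha=m.$$
There are two cases.

\vspace{.05in}
{\em Case} (1): $m\geq 2$. By Proposition \ref{equations}, Lemma \ref{inequality} applies to the $x_i$. By (\ref{h}), $\sum_{\rm deep}y_j\geq D$. Since $7/4>\kappa$, Lemma \ref{crossings} gives
$$\eps I_\alpha\geq\kappa m(s+D)-\frac32\,\eps m^2=\kappa m^2-\kappa mE_\alpha-\frac32\,\eps m^2.$$

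\vspace{.05in}
{\em Case} (2): $m=1$. By (\ref{first}), $x_1=0$. Hence $s=0$ and $D=1-E_\alpha$. Every deep strand has $h(y)\leq 1$. By (\ref{h}), this implies $y\leq 2$ and then $h(y)\leq 2y/3$. So $\sum_{\rm deep}y_j\geq 3D/2$, and Lemma \ref{crossings} gives
\begin{equation}\label{once}
\eps I_\alpha\geq\frac{21}{4}D-\frac32\,\eps\geq 4\kappa(1-E_\alpha)-\frac32\,\eps.
\end{equation}

\vspace{.05in}
Since $2\kappa<3$, the stated inequality follows in both cases.
\end{proof}


\section{Sharp bounds for the systole and for all short geodesics of a designer metric}

We can now prove the bound predicted in \cite{bmp}.

\begin{thm}\label{lower}
Let $\gamma$ be a filling curve with $n$ self-intersections on a surface $S$ of finite type. Then
$$\sys(X_\gamma)\geq\frac{4\kappa}{n+10^6}.$$
\end{thm}
\begin{proof}
Suppose that $X_\gamma$ has a primitive closed geodesic $\alpha$ of length $\eps<4\kappa/(n+10^6)$. Then $\alpha\in\A$ and $\eps\leq 5/n$. By Lemma \ref{shallow} and Proposition \ref{length},
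$$E_\alpha/\eps\leq 3000\,\eps\,\ell_\gamma(X_\gamma)\leq 9\cdot 10^4.$$
Since $M_\alpha\geq 2$, we have $3M_\alpha\leq\frac32M_\alpha^2$. So Proposition \ref{collar} gives
\begin{equation}\label{main-step}
n\geq I_\alpha\geq M_\alpha^2\Big(\frac\kappa\eps-2\cdot 10^5\Big).
\end{equation}
By assumption, $\kappa/\eps>(n+10^6)/4$. Hence the bracket is positive, and the right side exceeds $n+10^6-8\cdot 10^5$. This is a contradiction.
\end{proof}

\begin{rem}
The same estimates identify the extremal configuration. Suppose that $\alpha$ is a primitive closed geodesic on $X_\gamma$ of length at most $5/n$, and that $n$ exceeds a suitable absolute constant. Then (\ref{main-step}) rules out $i(\gamma,\alpha)\geq 3$, because $9\kappa>5$. The first inequality in (\ref{once}) rules out $i(\gamma,\alpha)=1$, because $21/4>5$. So $\gamma$ crosses $\alpha$ exactly twice, and by (\ref{first}) the two through strands have opposite parameters.
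\end{rem}

In this configuration, Proposition \ref{equations} also bounds the length of $\alpha$ from above.

\begin{prop}\label{upper}
Let $\gamma$ be a filling curve, and let $\alpha$ be a simple curve with $i(\gamma,\alpha)=2$. If the two through strands meet $N\geq 2$ times, then
$$\ell_\alpha(X_\gamma)\leq\frac{4\kappa}{N-1}.$$
\end{prop}
\begin{proof}
By (\ref{first}), the parameters of the two strands on $X_\gamma$ are $x$ and $-x$ for some $x\geq 0$. Since $h>0$, equation (\ref{second}) gives $x\tanh x\leq 1$, i.e., $x\leq\kappa$. By Lemma \ref{twist}, $N\leq 4x/\ell_\alpha(X_\gamma)+1$.
\end{proof}

For the curves of Example \ref{family} with all $k_i\geq k_0$, Propositions \ref{family-properties} and \ref{upper} give
\begin{equation}\label{family-length}
\ell_{\alpha_i}(X_{\gamma_{\mathbf k}})\leq\frac{4\kappa}{k_i-C_1},\qquad i=1,\dots,d.
\end{equation}
Let $\sigma_S(n)$ be the infimum of $\sys(X_\gamma)$ over the filling curves $\gamma$ on $S$ with at most $n$ self-intersections.

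\begin{thm}\label{sharp}
For every $S$, there is a constant $C_S$ such that, for all sufficiently large $n$,
$$\frac{4\kappa}{n+10^6}\leq\sigma_S(n)\leq\frac{4\kappa}{n-C_S}.$$
In particular, $n\,\sigma_S(n)$ converges to $4\kappa=4.7987\ldots$, independently of $S$.
\end{thm}
\begin{proof}
The lower bound follows from Theorem \ref{lower}. For the upper bound, take $k_2=\cdots=k_d=k_0$ and $k_1=n-C_1-(d-1)k_0$. Then $\gamma_{\mathbf k}$ has at most $n$ self-intersections, and (\ref{family-length}) applies to $\alpha_1$.
\end{proof}

We now consider all the short geodesics together.

\begin{thm}\label{sum}
Let $\gamma$ be a filling curve with $n$ self-intersections, and let $0<\delta\leq 1/100$. Then
$$\sum_{\alpha}\max\{i(\gamma,\alpha),2\}^2\Big(\frac{\kappa}{\ell_\alpha(X_\gamma)}-3\Big)\leq\big(1+10^9|\chi|\delta^2\big)\,n,$$
where the sum is over the primitive closed geodesics of length at most $\delta$ on $X_\gamma$. Every term of the sum is positive.
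\end{thm}
\begin{proof}
Put $\lambda_\alpha=E_\alpha/\ell_\alpha^2$. If $\ell_\alpha\leq\delta$, then
$$\frac{3M_\alpha E_\alpha}{\ell_\alpha}\leq 3M_\alpha\delta\lambda_\alpha\leq\frac32M_\alpha^2+\frac32\,\delta^2\lambda_\alpha^2.$$
By Lemma \ref{shallow} and Proposition \ref{length},
$$\frac32\sum_\alpha\lambda_\alpha^2\leq\frac32\,(3000)^2\cdot 32|\chi|n\leq 10^9|\chi|n.$$
The inequality follows by summing Proposition \ref{collar} over $\alpha$ and using (\ref{total}). The terms are positive because $\ell_\alpha\leq 1/100$.
\end{proof}

Fix a pants decomposition $\alpha_1,\dots,\alpha_d$ of $S$. Let $V_n\subset\R^d$ be the set of vectors
$$\Big(\frac{4\kappa}{n\,\ell_{\alpha_1}(X_\gamma)},\ \dots,\ \frac{4\kappa}{n\,\ell_{\alpha_d}(X_\gamma)}\Big),$$
where $\gamma$ runs over the filling curves with at most $n$ self-intersections.

\begin{thm}\label{simplex}
As $n\to\infty$, the sets $V_n$ converge in the Hausdorff metric to the simplex
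$$\Delta=\{(a_1,\dots,a_d)\in\R^d\mid a_i\geq 0,\ a_1+\cdots+a_d\leq 1\}.$$
More precisely, the Hausdorff distance between $V_n$ and $\Delta$ is $O(n^{-2/3})$.
\end{thm}
\begin{proof}
The implied constants below depend only on $S$ and the pants decomposition. Let $\gamma$ be filling, let $n'\geq\max\{i(\gamma,\gamma),10^6\}$, and put $\delta=(n')^{-1/3}$. We apply Theorem \ref{sum} to the $\alpha_i$ of length at most $\delta$, and use $1/\ell_{\alpha_i}<1/\delta$ for the others. This gives
\begin{equation}\label{pants}
\sum_{i=1}^d\frac{4\kappa}{\ell_{\alpha_i}(X_\gamma)}\leq n'+O\big((n')^{1/3}\big).
\end{equation}
Taking $n'=n$, we see that every point of $V_n$ is within $O(n^{-2/3})$ of $\Delta$.

Conversely, let $a\in\Delta$ and let $n$ be large. Put
$$k_i=k_0+\lfloor a_i(n-C_1-dk_0)\rfloor.$$
By Proposition \ref{family-properties}, $\gamma_{\mathbf k}$ has at most $n$ self-intersections, so it defines a point $b\in V_n$. By (\ref{family-length}), $b_i\geq a_i-O(1/n)$ for each $i$. On the other hand, we may apply (\ref{pants}) with
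$$n'=\max\Big\{\sum_i k_i+C_1,\ 10^6\Big\}=n\sum_i a_i+O(1).$$
This gives $\sum_i b_i\leq\sum_i a_i+O(n^{-2/3})$. Together, these inequalities imply that $|b-a|=O(n^{-2/3})$.
\end{proof}

For the last result, assume that $S$ is closed. We recall some facts from \cite{bo}. The positive multiples of curves are dense in the space of geodesic currents, and the space of projective currents is compact. The intersection number extends to a continuous bilinear form $\iota$ on currents, and $\iota(\gamma,\gamma)=2\,i(\gamma,\gamma)$ for a curve $\gamma$. The length of a current $\mu$ on $X$ is its intersection with the Liouville current of $X$.

A current $\mu$ is filling if $\iota(\mu,\nu)>0$ for every nonzero current $\nu$. In this case its length function $\ell_\mu$ is proper on $\T(S)$ and has a unique minimum point $X_\mu$ \cite{hs}.

\begin{prop}\label{currents}
Let $\mu$ be a filling geodesic current on a closed surface, and let $0<\delta\leq 1/100$. Then
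$$\sum_{\alpha}\iota(\mu,\alpha)^2\Big(\frac{\kappa}{\ell_\alpha(X_\mu)}-3\Big)\leq\frac12\big(1+10^9|\chi|\delta^2\big)\,\iota(\mu,\mu),$$
where the sum is over the primitive closed geodesics of length less than $\delta$ on $X_\mu$.
\end{prop}
\begin{proof}
Choose curves $\gamma_j$ and numbers $c_j>0$ such that $\mu_j=c_j\gamma_j$ converges to $\mu$. Since $\mu$ is filling, $\iota(\mu_j,\cdot)/\iota(\mu,\cdot)$ converges to $1$ uniformly on the space of projective currents. Hence $\gamma_j$ is filling for large $j$, and $\ell_{\mu_j}/\ell_\mu$ converges to $1$ uniformly on $\T(S)$. As $\ell_\mu$ is proper and has a unique minimum point, $X_{\gamma_j}$ converges to $X_\mu$.

For large $j$, the geodesics in the sum have length less than $\delta$ on $X_{\gamma_j}$. Apply Theorem \ref{sum} to $\gamma_j$, keep only these terms, and replace $\max\{i(\gamma_j,\alpha),2\}$ by $i(\gamma_j,\alpha)$. Then multiply by $c_j^2$ and let $j\to\infty$.
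\end{proof}

\begin{rem}\label{earlier}
We end by comparing these results with earlier work.

\begin{enumerate}
\item In \cite{bmp}, designer metrics are also defined for curves that do not fill. They are then noded surfaces. The component that contains the curve is a punctured surface, which the curve fills and on which its length is minimal. The constants in Theorem \ref{lower} do not depend on the surface, so the same bound holds for this component.

\item The metric of \cite{agps} has injectivity radius at least $1/(2\sqrt n)$. Theorem \ref{sharp} shows that the designer metric has no such property in general.

\item Let $\nu_1,\nu_2$ be measured laminations that together fill a closed surface. The minimum points of $a\ell_{\nu_1}+b\ell_{\nu_2}$, for $a,b>0$, form Kerckhoff's line of minima \cite{ke2}. Choi, Rafi and Series \cite{crs} estimated the lengths of the short geodesics along this line up to multiplicative constants. For $\mu=a\nu_1+b\nu_2$, we have
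$$\iota(\mu,\mu)=2ab\,\iota(\nu_1,\nu_2),\qquad\iota(\mu,\alpha)^2\geq 4ab\,\iota(\nu_1,\alpha)\,\iota(\nu_2,\alpha).$$
So Proposition \ref{currents} gives, at every point of the line,
$$\sum_{\ell_\alpha<\delta}4\,\iota(\nu_1,\alpha)\,\iota(\nu_2,\alpha)\Big(\frac{\kappa}{\ell_\alpha}-3\Big)\leq\big(1+10^9|\chi|\delta^2\big)\,\iota(\nu_1,\nu_2).$$

\item The map $\mu\mapsto X_\mu$ on filling currents was studied by Hensel and Sapir \cite{hs}. Sapir \cite{sa} compared the geometry of $X_\mu$ with that of $\mu$, again up to constants depending on the surface. In Proposition \ref{currents}, the leading constant $\kappa$ cannot be increased. This is shown by the curves used in the proof of Theorem \ref{sharp}, on letting first $n\to\infty$ and then $\delta\to 0$.
\end{enumerate}
\end{rem}


\end{document}
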